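\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Monomial characters via parabolic factorization]
{Positivity for monomial characters of Hecke algebras\\ via parabolic factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Haiman proved that the irreducible characters of the Hecke algebra of $S_n$
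take nonnegative values on the Kazhdan--Lusztig basis, and he conjectured
that the monomial characters do too. We write the positivity in his
conjecture as a sequence of Schur positivity statements, whose first term is
his theorem. We prove the second term for every permutation. It follows that
the monomial character $\phi^\mu$ is nonnegative on $C'_w$ whenever $\mu$
covers the shape of $w$ in the dominance order. The full conjecture is not
settled here. The proof attaches to a Soergel bimodule a matrix of Laurent
polynomials. Its rank is an irreducible character, and the number of its
zeros is a combination of monomial characters. Factoring the bimodule through
a parabolic subgroup bounds the degrees of the entries, and hence the number
of zeros.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_n$ be the Hecke algebra of the symmetric group $S_n$ over
$\mathbb{Z}[v,v^{-1}]$, where $v^2=q$, and let
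$C'_w=v^{-\ell(w)}\sum_{x\le w}P_{x,w}(q)\,T_x$ be its Kazhdan--Lusztig
basis~\cite{KL}. The irreducible characters $\chi^\mu$ of $H_n$ are labeled by
partitions $\mu$ of $n$, with $\chi^{(n)}(T_w)=q^{\ell(w)}$. The
{\it monomial characters\/} $\phi^\nu$ are defined by
$$
\chi^\mu=\sum_{\nu}K_{\mu\nu}\,\phi^\nu,
$$
where the $K_{\mu\nu}$ are the Kostka numbers. A basic question about these
objects is: {\it Which traces on $H_n$ are nonnegative on the
Kazhdan--Lusztig basis?}

For irreducible characters the answer is known.

\begin{theorem}[Haiman~\cite{Hai}]\label{t:haiman}
For all $w\in S_n$ and all $\mu$, we have $\chi^\mu(C'_w)\in\NN[v,v^{-1}]$.
\end{theorem}

\begin{conjecture}[Haiman~{\cite[Conjecture~2.1]{Hai}}]\label{c:haiman}
For all $w\in S_n$ and all $\nu$, we have $\phi^\nu(C'_w)\in\NN[v,v^{-1}]$.
\end{conjecture}

Haiman also conjectured that these polynomials are unimodal. We do not
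consider unimodality. For smooth permutations, Clearman, Hyatt, Shelton and
Skandera~\cite{CHSS} related the conjecture to the $e$-positivity of chromatic
quasisymmetric functions, which Hikita~\cite{Hik} proved at $q=1$. Abreu and
Nigro~\cite{AN} showed that Haiman's proposed reduction of arbitrary
permutations to smooth ones fails. See Trinh~\cite{Tri} for a recent account.
For arbitrary permutations, McNulty treated $n\le 10$ in~\cite{Mc1} and hook
shapes at $q=1$ in~\cite{Mc2}. Hook shapes for general $q$ are treated
in~\cite{Hook}. All of these results restrict the permutation, the partition,
or $n$.

We prove an inequality between monomial characters that holds for all $n$,
all $w$ and all $\mu$. It is predicted by Conjecture~\ref{c:haiman}, and it
implies new cases of that conjecture. It falls short of the whole conjecture,
and Proposition~\ref{p:hierarchy} says exactly what is left.

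Our main tool is a trace twisted by the grading. Such traces were introduced
in link homology by Beliakova, Putyra and Wehrli~\cite{BPW}. The use of
rotations to evaluate annular closures in type $A$ goes back to Queffelec and
Rose~\cite{QR}. The pairing in Section~\ref{s:matrix} is a graded form of the
pairings on Hochschild homology studied by Shklyarov~\cite{Shk} and
Polishchuk~\cite{Pol}. The step that we believe to be new is the comparison of
the number of zeros of this pairing with a bound on its degree.

The results are stated in Section~\ref{s:main}. Section~\ref{s:soergel}
collects the known facts about singular Soergel bimodules that we need. In
Section~\ref{s:factor}, we use a parabolic factorization to bound the degrees
of certain generators. In Section~\ref{s:matrix}, we construct the matrix and
count its zeros. The two are combined in Section~\ref{s:proof}.

\section{Monomial characters and the main results}\label{s:main}

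For a composition $\kappa$ of $n$, let $S_\kappa$ be the corresponding
parabolic subgroup, and let
$$
N(\kappa)=\sum_i\binom{\kappa_i}{2}
$$
be the length of its longest element. On partitions, the function $N$ is
strictly increasing for the dominance order $\trianglelefteq$.

The {\it shape\/} $\sh(w)$ of a permutation $w$ is its Robinson--Schensted
shape, transposed so that the first part is the length of a longest
decreasing subsequence. Thus the identity has shape $(1^n)$ and the longest
element has shape $(n)$. The number $a(w)=N(\sh(w))$ is the value of Lusztig's
$a$-function. We have $\chi^\mu(C'_w)=0$ unless
$\mu\trianglerighteq\sh(w)$. The Kostka matrix is unitriangular, so
\begin{equation}\label{e:support}
\phi^\nu(C'_w)=0\quad\text{unless }\nu\trianglerighteq\sh(w),
\qquad\text{and}\qquad
\phi^{\sh(w)}(C'_w)=\chi^{\sh(w)}(C'_w).
\end{equation}

\begin{theorem}\label{t:main}
For every $w\in S_n$ and every partition $\mu$ of $n$,
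$$
\sum_{\nu}K_{\mu\nu}\,\bigl(N(\nu)-a(w)\bigr)\,\phi^\nu(C'_w)
\ \in\ \NN[v,v^{-1}].
$$
\end{theorem}

The proof is given in Section~\ref{s:proof}. To compare this with
Conjecture~\ref{c:haiman}, consider the symmetric function
$$
F_w=\sum_\mu\chi^\mu(C'_w)\,s_\mu=\sum_\nu\phi^\nu(C'_w)\,h_\nu,
$$
and the linear operator $\Delta$ defined by $\Delta h_\nu=N(\nu)\,h_\nu$.
For $k\ge0$, put
$$
F^{(k)}_w=\prod_{i=0}^{k-1}\bigl(\Delta-a(w)-i\bigr)\,F_w .
$$

\begin{proposition}\label{p:hierarchy}
Conjecture~\ref{c:haiman} holds for $w$ if and only if $F_w^{(k)}$ is Schur
positive for every $k\ge 0$.
\end{proposition}

\begin{proof}
By~\eqref{e:support}, the coefficient of $h_\nu$ in $F^{(k)}_w$ is
$k!\binom{N(\nu)-a(w)}{k}\phi^\nu(C'_w)$, and it can be nonzero only when
$N(\nu)\ge a(w)$. Each $h_\nu$ is Schur positive, which gives one direction.
For the other, let $\mu\trianglerighteq\sh(w)$ and take $k=N(\mu)-a(w)$. The
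binomial coefficient vanishes whenever
$\sh(w)\trianglelefteq\nu\vartriangleleft\mu$. Hence the coefficient of
$s_\mu$ in $F_w^{(k)}$ is $k!\,\phi^\mu(C'_w)$.
\end{proof}

Theorem~\ref{t:haiman} is the case $k=0$, and Theorem~\ref{t:main} is the case
$k=1$.

\begin{corollary}\label{c:layer}
Fix $w\in S_n$ and an integer $j$. Let $\mu$ be minimal in the dominance order
among the partitions $\nu\ne\sh(w)$ for which $v^j$ has a nonzero coefficient
in $\phi^\nu(C'_w)$. Then the coefficient of $v^j$ in $\phi^\mu(C'_w)$ is
positive. In particular, $\phi^\mu(C'_w)\in\NN[v,v^{-1}]$ whenever $\mu$
covers $\sh(w)$.
\end{corollary}

\begin{proof}
Take the coefficient of $v^j$ in Theorem~\ref{t:main}. Only partitions
$\nu\trianglelefteq\mu$ contribute, and the term $\nu=\sh(w)$ is zero. By
minimality, the term $\nu=\mu$ is the only one left. Its factor
$N(\mu)-a(w)$ is positive by~\eqref{e:support}.
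\end{proof}

A partition $\mu$ covering $\lambda$ is obtained by moving one box from a row
$j$ of $\lambda$ to a row $i<j$, where either $j=i+1$ or
$\lambda_i=\lambda_j$. In both cases $K_{\mu\lambda}=j-i$. So for $w$ of shape
$\lambda$, the last assertion of Corollary~\ref{c:layer} reads
$$
\chi^\mu(C'_w)-(j-i)\,\chi^\lambda(C'_w)\in\NN[v,v^{-1}].
$$

Theorem~\ref{t:main} also gives information beyond covers. For example, if
$w$ has shape $(m,2,1,1)$ with $m\ge3$, then
$$
2\,\chi^{(m,3,1)}(C'_w)-\chi^{(m,2,2)}(C'_w)-3\,\chi^{(m,2,1,1)}(C'_w)
\in\NN[v,v^{-1}].
$$

The constant $a(w)$ in Theorem~\ref{t:main} cannot be increased in general.
If $w$ is the longest element of $S_\lambda$, then $F_w$ is a multiple of
$h_\lambda$, and the sum is zero for every $\mu$.

\section{Singular Soergel bimodules}\label{s:soergel}

Let $R=\CC[x_1,\dots,x_n]$ with $\deg x_i=2$, and let $R^\kappa$ be the ring
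of $S_\kappa$-invariants. Let $\cS(\kappa,\lambda)$ be the category of
singular Soergel $(R^\kappa,R^\lambda)$-bimodules~\cite{Wil}. We write tensor
products by juxtaposition, and $\one_\kappa=R^\kappa$ is the unit. We put
$\Hom^k(B,B')=\Hom^0(B,B'\langle k\rangle)$, and the shift $\langle1\rangle$
acts by $v$ on split Grothendieck groups.

Indecomposable objects are always taken in their self-dual normalization.
They are indexed by double cosets in $S_\kappa\backslash S_n/S_\lambda$. The
{\it shape\/} of an indecomposable is the shape of the longest element of its
double coset. We write $X\mapsto X^*$ for the operation that inverts double
cosets.

We use four known facts. For (S1) and (S2), see~\cite{Soe,Wil}. Statement (S3)
is the relative hard Lefschetz theorem~\cite[5.4.10, 6.2.10]{BBD}, applied to
the convolution map of partial flag varieties that forgets the middle flag;
see also~\cite{EW}. Statement (S4) is the cellularity of the Kazhdan--Lusztig
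basis of the $q$-Schur algebra~\cite{KL,DR}.

\begin{enumerate}
\item[(S1)] The categories $\cS(\kappa,\lambda)$ are Krull--Schmidt. Their
Grothendieck groups form the $q$-Schur algebra, and the indecomposables give
its Kazhdan--Lusztig basis. In particular, for $\kappa=\lambda=(1^n)$ we get
$H_n$ with the basis $[B_w]=C'_w$. For indecomposables $B$ and $B'$, we have
$\Hom^k(B,B')=0$ if $k<0$, and $\dim\Hom^0(B,B')=\delta_{B,B'}$. The
multiplicities in a product of indecomposables are invariant under
$v\mapsto v^{-1}$.

\smallskip
\item[(S2)] Let $X\in\cS(\kappa,\lambda)$ be indecomposable and put
$e=N(\lambda)-N(\kappa)$. There are adjunctions
$$
\Hom^k(Xa,b)\cong\Hom^{k-e}(a,X^*b),\qquad
\Hom^k(b,Xa)\cong\Hom^{k-e}(X^*b,a).
$$

\item[(S3)] Let $X\in\cS(\kappa,\lambda)$ and $z\in\cS(\lambda,\mu)$ be
indecomposable, and write $Xz\cong\bigoplus_xA_x\otimes x$ with $x$
indecomposable and $A_x$ a graded vector space. Let $\rho\in R^\lambda$ be an
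ample class of degree $2$, acting between $X$ and $z$. Then the induced
operator on $A_x$ gives isomorphisms $\rho^k\colon A_x^{-k}\to A_x^{k}$ for
all $k\ge0$.

\smallskip
\item[(S4)] Let $\mu$ be a partition. The indecomposables whose shape is
$\trianglerighteq\mu$ span a two-sided ideal, and so do those whose shape is
$\vartriangleright\mu$. Every indecomposable in $\cS(\kappa,\mu)$ has shape
$\trianglerighteq\mu$, and exactly $K_{\mu\kappa}$ of them have shape $\mu$.
The unit $\one_\mu$ has shape $\mu$. Every indecomposable
$B\in\cS(\kappa,\kappa)$ of shape $\lambda$ is a direct summand, without
shift, of $XY^*$ for some indecomposables $X,Y\in\cS(\kappa,\lambda)$.
\end{enumerate}

We call $XY^*$ a {\it parabolic factorization\/} of $B$.

Over $\mathbb{Q}(v)$, the $q$-Schur algebra is split semisimple. Its
irreducible characters extend the $\chi^\mu$ and satisfy
$\chi^\mu(\one_\kappa)=K_{\mu\kappa}$. The extended monomial characters
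therefore satisfy $\phi^\nu(\one_\lambda)=\delta_{\nu\lambda}$ for partitions
$\lambda$. Every trace is a combination of irreducible characters, so we get
the following.

\begin{lemma}\label{l:trace}
Let $\tau$ be a $\mathbb{Z}[v,v^{-1}]$-linear map from
$\bigoplus_\kappa K_0\,\cS(\kappa,\kappa)$ to $\mathbb{Z}[v,v^{-1}]$. Suppose
that $\tau(PQ)=\tau(QP)$ for all $P\in\cS(\kappa,\kappa')$ and
$Q\in\cS(\kappa',\kappa)$. Then $\tau=\sum_\nu\tau(\one_\nu)\,\phi^\nu$.
\end{lemma}

From now on, fix the partition $\mu$. Let $\cC_\kappa$ be the quotient of
$\cS(\kappa,\mu)$ by the ideal generated by two kinds of morphisms:
\begin{itemize}
\item those that factor through an indecomposable of shape
$\vartriangleright\mu$, up to shift;
\item multiples of positive degree elements of $R^\mu$ acting on the right.
\end{itemize}
This is the usual cell representation; compare~\cite{MM}. By (S4), tensoring
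on the left with $X\in\cS(\kappa,\lambda)$ gives a functor
$\cC_\lambda\to\cC_\kappa$. The adjunctions (S2) descend to these functors,
since they are given by units and counits.

Between indecomposables of shape $\mu$, the ideal lies in positive degrees, by
(S1). Hence these $K_{\mu\kappa}$ objects are the indecomposables of
$\cC_\kappa$, and they have the same multiplicity spaces in $\cC_\kappa$ as in
$\cS(\kappa,\mu)$. Below, morphisms between objects of $\cC_\kappa$ are taken
in $\cC_\kappa$.

\begin{lemma}\label{l:cartan}
Let $d=N(\mu)-N(\kappa)$. For indecomposables $x,y\in\cC_\kappa$, put
$$
G_{xy}(t)=\sum_kt^k\dim\Hom^k(x,y).
$$
Then $G(t)$ is a matrix polynomial of degree at most $2d$. Its coefficients of
$t^0$ and of $t^{2d}$ are both the identity matrix.
\end{lemma}

\begin{proof}
The only indecomposable of $\cC_\mu$ is $\one_\mu$, and its endomorphism ring
in $\cC_\mu$ is $\CC$. By (S2), $\Hom^k(x,y)\cong\Hom^{k-d}(\one_\mu,x^*y)$.
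Thus $t^{-d}G_{xy}(t)$ is the multiplicity of $\one_\mu$ in $x^*y$, which is
invariant under $t\mapsto t^{-1}$. By (S1),
$G_{xy}(t)\in\delta_{xy}+t\,\NN[t]$. The claim follows.
\end{proof}

\section{Parabolic factorization}\label{s:factor}

In this section, $B\in\cS(\kappa,\kappa)$ is an indecomposable of shape
$\lambda$, and $e=N(\lambda)-N(\kappa)$. The letters $x$ and $y$, with or
without decorations, denote indecomposables of $\cC_\kappa$.

\begin{lemma}\label{l:lefschetz}
Let $A$ and $A'$ be finite dimensional graded $\CC[\rho]$-modules, with
$\deg\rho=2$, that have the Lefschetz property in {\rm (S3)}. Then
$A\otimes_{\CC[\rho]}A'$ is zero in positive degrees.
\end{lemma}

\begin{proof}
Each module is a direct sum of modules $\CC[\rho]/(\rho^{m+1})$ generated in
degree $-m$. The tensor product of two of these, with parameters $m$ and $m'$,
has top degree $-m-m'+2\min(m,m')\le0$.
\end{proof}

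\begin{proposition}\label{p:generators}
Every homogeneous morphism $x\to Bx'$ is a sum of composites
$$
x\xrightarrow{\ s\ }x_1\xrightarrow{\ f_0\ }Bx_2\xrightarrow{\ Bs'\ }Bx'
$$
of homogeneous morphisms with $\deg f_0\le-e$. Every homogeneous morphism
$By\to y'$ is a sum of composites
$$
By\xrightarrow{\ Bs\ }By_1\xrightarrow{\ g_0\ }y_2\xrightarrow{\ s'\ }y'
$$
of homogeneous morphisms with $\deg g_0\le -e$.
\end{proposition}

\begin{proof}
Both statements pass to direct summands, by composing with the inclusion and
the projection. By (S4), we may therefore replace $B$ by $XY^*$, where
$X,Y\in\cS(\kappa,\lambda)$ are indecomposable.

Let $\mathsf{A}=\bigoplus_{x,y}\Hom(x,y)$, and let $\mathsf{A}_+$ be its part
of positive degree. By Lemma~\ref{l:cartan}, $\mathsf{A}_+$ is nilpotent and
$\mathsf{A}/\mathsf{A}_+$ is a product of copies of $\CC$. The space
$\mathsf{B}=\bigoplus_{x,x'}\Hom(x,XY^*x')$ is a graded
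$\mathsf{A}$-bimodule. By Nakayama's lemma, it suffices for the first
statement to show that
$$
\overline{\mathsf{B}}=
\mathsf{B}/(\mathsf{A}_+\mathsf{B}+\mathsf{B}\mathsf{A}_+)
$$
is zero in degrees greater than $-e$.

Let $z\in\cC_\lambda$ be indecomposable. For $i\colon x\to Xz$ and
$p\colon Yz\to x'$, let $\tilde p\colon z\to Y^*x'$ be the morphism adjoint to
$p$, and put
$$
[i,p]=X\tilde p\circ i\ \in\ \Hom(x,XY^*x').
$$
By (S2), we have $\deg[i,p]=\deg i+\deg p-e$. Decomposing $Y^*x'$ into shifts
of indecomposables shows that the morphisms $[i,p]$ span $\mathsf{B}$. The
naturality of the adjunction gives
$$
[i\circ s,p]=[i,p]\circ s,\qquad
[i,s'\circ p]=XY^*s'\circ[i,p],\qquad
[Xu\circ i,p]=[i,p\circ Yu],
$$
for $s,s'\in\mathsf{A}$ and $u\in\End(z)$.

Fix $x$, $x'$ and $z$. By the first two identities, the class of $[i,p]$ in
$\overline{\mathsf{B}}$ depends only on the classes of $i$ and $p$ modulo
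$\mathsf{A}_+$. These classes lie in the multiplicity space $A$ of $x$ in
$Xz$, and in the dual $A'$ of the multiplicity space of $x'$ in $Yz$. Take $u$
to be left multiplication by $\rho$ in the third identity. It shows that the
resulting map $A\otimes A'\to\overline{\mathsf{B}}$ factors through
$A\otimes_{\CC[\rho]}A'$. Both $A$ and $A'$ have the Lefschetz property, by
(S3). By Lemma~\ref{l:lefschetz}, the class of $[i,p]$ is zero when
$\deg i+\deg p>0$. This proves the first statement.

For the second statement, take $i\colon Xz\to y'$ and $p\colon y\to Yz$. Let
$\tilde p\colon Y^*y\to z$ be adjoint to $p$ under the other adjunction in
(S2). The composites $i\circ X\tilde p$ have degree $\deg i+\deg p-e$ and span
$\Hom(XY^*y,y')$. The rest of the argument is the same, with the arrows
reversed.
\end{proof}

\section{A matrix of twisted traces}\label{s:matrix}

Let $B$ be any object of $\cS(\kappa,\kappa)$, and let $j$ be an integer. We
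define an infinite matrix $M_j(B)$ over $\CC[t,t^{-1}]$ as follows.
\begin{itemize}
\item The rows are labeled by pairs $(x,f)$, where $x$ is any object of
$\cC_\kappa$ and $f\in\Hom^j(x,Bx)$.
\item The columns are labeled by pairs $(y,g)$, where $y$ is any object of
$\cC_\kappa$ and $g\in\Hom^{-j}(By,y)$.
\end{itemize}
The map $a\mapsto g\circ Ba\circ f$ is a degree preserving endomorphism of the
finite dimensional space $\Hom(x,y)$. The corresponding entry of $M_j(B)$ is
\begin{equation}\label{e:entry}
\langle f,g\rangle=\sum_kt^k\,
\tr\bigl(a\mapsto g\circ Ba\circ f\ \big|\ \Hom^k(x,y)\bigr).
\end{equation}

The row of $(x_1\oplus x_2,f)$ is the sum of the rows of the two diagonal
components of $f$. Shifting $x$ multiplies a row by a power of $t$. The same
holds for columns. Thus all rows and columns are
$\CC[t,t^{-1}]$-combinations of finitely many, in which $x$ and $y$ are
indecomposable. In particular, the rank $r_j(B)$ of $M_j(B)$ is finite, and it
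is zero for all but finitely many $j$.

The {\it width\/} of a nonzero Laurent polynomial is its highest exponent
minus its lowest exponent. It equals the number of zeros in $\CC^*$, counted
with multiplicity. Let $z_j(B)$ be the width of the greatest common divisor of
the minors of $M_j(B)$ of size $r_j(B)$. We put $z_j(B)=0$ when $r_j(B)=0$. By
the Cauchy--Binet formula, $r_j(B)$ and $z_j(B)$ can be computed from any
submatrix whose rows and columns generate the others over $\CC[t,t^{-1}]$.

\begin{lemma}\label{l:rotation}
The numbers $r_j$ and $z_j$ are additive on direct sums. For
$P\in\cS(\kappa,\kappa')$ and $Q\in\cS(\kappa',\kappa)$, we have
$r_j(PQ)=r_j(QP)$ and $z_j(PQ)=z_j(QP)$.
\end{lemma}

\begin{proof}
Let $B=B_1\oplus B_2$. The rows and columns in which $f$ and $g$ involve only
one summand generate all the others. They form a block diagonal matrix with
blocks $M_j(B_1)$ and $M_j(B_2)$. This proves additivity.

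For the second claim, we replace $P$ by $P\langle j\rangle$ and assume $j=0$.
Let $P^R$ be the right adjoint of $P$, with counit $\epsilon$. To a row
$(x,f)$ of $M_0(PQ)$, assign the row $(Qx,Qf)$ of $M_0(QP)$. To a column
$(y,g)$, assign the column
$$
\bigl(P^Ry,\ g^\sharp\circ Q\epsilon_y\bigr),
$$
where $g^\sharp\colon Qy\to P^Ry$ is adjoint to $g$. Consider the degree
preserving maps
\begin{align*}
\alpha&\colon\Hom(Qx,P^Ry)\to\Hom(x,y),
& \alpha(c)&=\epsilon_y\circ Pc\circ f,\\
\beta&\colon\Hom(x,y)\to\Hom(Qx,P^Ry),
& \beta(a)&=g^\sharp\circ Qa .
\end{align*}
The operator in~\eqref{e:entry} is $\alpha\beta$ for the original row and
column, and it is $\beta\alpha$ for the new ones. The two entries are
therefore equal. So every minor of $M_0(PQ)$ is zero or is, up to sign, a
minor of $M_0(QP)$. By symmetry, the two matrices have the same ideals of
minors.
\end{proof}

\begin{proposition}\label{p:zeros}
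For every object $B$ of $\cS(\kappa,\kappa)$,
\begin{align*}
\sum_jr_j(B)\,v^{-j}&=\sum_\nu K_{\mu\nu}\,\phi^\nu(B),\\
\sum_jz_j(B)\,v^{-j}&=\sum_\nu 2\bigl(N(\mu)-N(\nu)\bigr)K_{\mu\nu}\,\phi^\nu(B).
\end{align*}
\end{proposition}

\begin{proof}
We have $M_j(B\langle1\rangle)=M_{j+1}(B)$. Together with
Lemma~\ref{l:rotation}, this shows that both left-hand sides satisfy the
hypotheses of Lemma~\ref{l:trace}. It remains to evaluate them at
$B=\one_\nu$.

Morphisms between indecomposables have nonnegative degrees. If $j\ne0$, then
one of $j$ and $-j$ is negative, so $M_j(\one_\nu)=0$. If $j=0$, the rows
$(x,\mathrm{id})$ and the columns $(y,\mathrm{id})$, with $x$ and $y$
indecomposable, generate all the others. They form the matrix $G(t)$ of
Lemma~\ref{l:cartan} for $\kappa=\nu$. This matrix has size $K_{\mu\nu}$, and
by that lemma its determinant is nonzero, of width
$2(N(\mu)-N(\nu))K_{\mu\nu}$.
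\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We prove the statement for all Kazhdan--Lusztig basis elements of the
$q$-Schur algebra. Theorem~\ref{t:main} is the case $\kappa=(1^n)$ and
$B=B_w$.

\begin{theorem}\label{t:parabolic}
Let $B\in\cS(\kappa,\kappa)$ be an indecomposable of shape $\lambda$. Then,
for every partition $\mu$ of $n$,
$$
\sum_\nu K_{\mu\nu}\,\bigl(N(\nu)-N(\lambda)\bigr)\,\phi^\nu(B)
\ \in\ \NN[v,v^{-1}].
$$
\end{theorem}

\begin{proof}
Put $d=N(\mu)-N(\kappa)$ and $e=N(\lambda)-N(\kappa)$, and fix $j$. We first
choose generating rows and columns of $M_j(B)$. Throughout, $x$, $y$ and their
decorated versions are indecomposable.

By Proposition~\ref{p:generators}, the rows are generated by the pairs $(x,f)$
with
$$
f=Bs'\circ f_0\circ s,\qquad
s\colon x\to x_1,\quad f_0\colon x_1\to Bx_2,\quad s'\colon x_2\to x,
$$
where $\deg f_0\le-e$. For such a row, the operator in~\eqref{e:entry} is the
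composite of the two maps
$$
a\mapsto a\circ s'\qquad\text{and}\qquad c\mapsto g\circ Bc\circ f_0\circ s.
$$
Composing them in the other order gives the operator for the row
$(x_2,\,f_0\circ s\circ s')$. Hence these two rows differ by a power of $t$
that does not depend on the column. The total degree of $f$ is $j$, so
$\deg(s\circ s')\ge j+e$. We conclude that the rows are generated by the pairs
$(x,f)$ with
$$
f=f_0\circ s,\qquad s\colon x\to x_1,\qquad \deg s\ge j+e .
$$
In the same way, the columns are generated by the pairs $(y,g)$ with
$$
g=s'\circ g_0,\qquad s'\colon y_2\to y,\qquad \deg s'\ge -j+e .
$$

For such a row and column, the operator in~\eqref{e:entry} is
$$
a\ \longmapsto\ s'\circ(g_0\circ Ba\circ f_0)\circ s .
$$
The factor in parentheses is a morphism $x_1\to y_2$ between indecomposables,
so it is zero in negative degrees. Hence the operator is zero on $\Hom^k(x,y)$
unless
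$$
k\ \ge\ \deg s+\deg s'\ \ge\ 2e .
$$
By Lemma~\ref{l:cartan}, the space $\Hom^k(x,y)$ is zero for $k>2d$. So every
entry of our generating submatrix involves only the powers $t^k$ with
$2e\le k\le2d$.

Suppose that $r=r_j(B)$ is positive. Then this submatrix has a nonzero minor
of size $r$, and the width of that minor is at most $r(2d-2e)$. The greatest
common divisor of the minors divides it. Therefore
\begin{equation}\label{e:bound}
z_j(B)\ \le\ 2\bigl(N(\mu)-N(\lambda)\bigr)\,r_j(B).
\end{equation}
If $r_j(B)=0$, then both sides of~\eqref{e:bound} are zero.

Subtract the left side of~\eqref{e:bound} from the right side, multiply by
$v^{-j}$, and sum over $j$. By Proposition~\ref{p:zeros}, the result is
$$
2\sum_\nu K_{\mu\nu}\,\bigl(N(\nu)-N(\lambda)\bigr)\,\phi^\nu(B).
$$
Its coefficients are nonnegative, as required.
\end{proof}

\begin{remark}
{\rm By Proposition~\ref{p:hierarchy}, what remains of
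Conjecture~\ref{c:haiman} is the Schur positivity of $F^{(k)}_w$ for $k\ge2$.
The rank of $M_j(B_w)$ gives the case $k=0$. The slack in the
bound~\eqref{e:bound} gives the case $k=1$. We do not know an invariant of
these matrices that gives the case $k=2$.}
\end{remark}

\end{document}
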